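\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\td}{\widetilde}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Torsion, strong Heegaard diagrams, and prism manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greene and Levine asked whether every strong L-space is the branched double cover of an alternating link. We prove that this holds for prism manifolds, with no restriction on the Heegaard diagram, and deduce it for all but eleven spherical $3$-manifolds. The proof rests on a description of the generators of a strong Heegaard diagram in terms of Reidemeister torsion.
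\end{abstract}
\maketitle

\section{Introduction}

The Heegaard Floer homology of a closed oriented $3$-manifold $Y$ is computed from a chain complex whose generators are read off from a Heegaard diagram \cite{OSzDisks}. If $Y$ is a rational homology sphere, this complex has Euler characteristic $|H_1(Y)|$ \cite{OSzProps}, so every diagram has at least $|H_1(Y)|$ generators. A diagram attaining this bound is called \emph{strong}, and a manifold admitting one is a \emph{strong L-space}. Levine and Lewallen introduced these manifolds and proved that their fundamental groups are not left-orderable \cite{LL}.

Greene showed that the double cover of $S^3$ branched along a non-split alternating link is a strong L-space \cite[Corollary 3.5]{Greene}. No other examples are known, which led Greene and Levine to the following question.

\begin{question}[{\cite[Question 1.2]{GL}}]\label{q:GL}
Is every strong L-space the branched double cover of an alternating link in $S^3$?
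\end{question}

They gave an affirmative answer when $|H_1(Y)| \leq 8$, and also when $Y$ has a strong diagram of genus two \cite[Theorems 1.5 and 1.6]{GL}. Usui obtained related results in genus three \cite{Usui}. These theorems bound either the homology or the genus of the diagram. They do not decide the question for a given manifold with large first homology, even one of Heegaard genus two, because they do not exclude strong diagrams of higher genus.

In this paper we answer Question~\ref{q:GL} for prism manifolds. We do not answer it in general. Our first result applies to every strong diagram, whatever its genus. Each attaching curve determines an element of $H_1(Y)$, which we call its class (Definition~\ref{def:Classes}).

\begin{theorem}\label{thm:IntroGenerators}
Let $\Hd$ be a strong Heegaard diagram for $Y$, and let $\tau \in \Q[H_1(Y)]$ be the Reidemeister torsion of $Y$. The generators of $\Hd$ can be identified with the elements of $H_1(Y)$ so that the following hold.
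\begin{enumerate}
\item\label{it:IntroTorsion} If $e$ is an intersection point of curves with classes $a$ and $b$, then the set $S_e$ of generators containing $e$ has indicator function equal to a translate of $\pm(a-1)(b-1)\tau$ plus a constant.
\item\label{it:IntroLaminar} If $e$ and $f$ lie on $\alpha$-curves with equal or inverse classes, then one of $S_e$ and its complement is disjoint from one of $S_f$ and its complement. The same is true for $\beta$-curves.
\end{enumerate}
\end{theorem}

The translates in part \eqref{it:IntroTorsion} are specified in Proposition~\ref{prop:Generators}. Torsion was used as an obstruction in a related setting by Greene and Watson, who studied quasi-alternating knots \cite{GW}. The principle that torsion becomes an indicator function when Floer homology is as small as possible is central to the work of Rasmussen and Rasmussen \cite{RR}. Part \eqref{it:IntroLaminar} comes from Kenyon's determinantal formula for dimer correlations \cite{Kenyon}.

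For coprime integers $m \geq 1$ and $n \geq 2$, let $P(m,n)$ be the Seifert fibered space over $S^2$ with exceptional fibers of orders $2,2,n$ and with $|H_1| = 4m$. These are the prism manifolds; we disregard orientations throughout. All of them are L-spaces.

\begin{theorem}\label{thm:IntroPrism}
The following are equivalent:
\begin{enumerate}
\item\label{it:Strong} $P(m,n)$ is a strong L-space;
\item\label{it:Alt} $P(m,n)$ is the branched double cover of an alternating link;
\item\label{it:Ineq} $m > n$.
\end{enumerate}
\end{theorem}

For fixed $m$, the finiteness theorem \cite[Corollary 1.4]{GL} shows that $P(m,n)$ is not a strong L-space once $n$ is large enough. Theorem~\ref{thm:IntroPrism} locates the threshold exactly. It leaves only finitely many spherical manifolds to consider.

\begin{corollary}\label{cor:IntroSpherical}
With at most eleven exceptions, a spherical $3$-manifold is a strong L-space if and only if it is the branched double cover of an alternating link.
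\end{corollary}

The undecided manifolds are listed in Section~\ref{sec:Consequences}. The threshold in Theorem~\ref{thm:IntroPrism} also separates alternating links from the larger class of quasi-alternating links of \cite{OSzDouble}.

\begin{corollary}\label{cor:IntroQA}
If $m < n < 2m$, then $P(m,n)$ is the branched double cover of a quasi-alternating link but is not a strong L-space.
\end{corollary}

\subsection*{Motivation and further directions}

An affirmative answer to Question~\ref{q:GL} would characterize the branched double covers of alternating links by a count of Floer generators. Corollary~\ref{cor:IntroQA} gives infinitely many prime manifolds for which this count detects the difference between alternating and quasi-alternating links.

The proof of Theorem~\ref{thm:IntroPrism} uses the Klein bottle in $P(m,n)$ twice. It supplies a character of $H_1$ of order two on which the torsion is large, and an element $h \in H_1$ of order two such that $(1-h)\tau$ is supported on the kernel of that character. The character singles out certain closed chains of curves in the diagram, and the element $h$ limits the generators that can use such a chain. The natural next cases are the other manifolds containing Klein bottles, such as Seifert fibered spaces over the projective plane with several exceptional fibers. Our argument does not cover them.

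\subsection*{Organization}

Section~\ref{sec:Generators} contains the proof of Theorem~\ref{thm:IntroGenerators}, and Section~\ref{sec:Torsion} computes the torsion of a prism manifold. In Section~\ref{sec:Prism} we combine the two to prove Theorem~\ref{thm:IntroPrism} and its corollaries. The facts about torsion that we need are collected in Appendix~\ref{app:Torsion}.

\section{The generators of a strong Heegaard diagram}\label{sec:Generators}

\subsection{Diagrams and group rings}

Let $Y$ be an oriented rational homology sphere, and write $A = H_1(Y;\Z)$ multiplicatively. We identify $F = \sum_{s} F(s)s \in \Q[A]$ with the function $s \mapsto F(s)$, so that $(tF)(s) = F(t^{-1}s)$. A subset of $A$ is identified with its indicator function. We write $F \equiv F'$ if $F - F'$ is a constant function, or equivalently if $\chi(F) = \chi(F')$ for every nontrivial character $\chi$ of $A$.

Let $\Hd = (\Sigma, \alpha_1, \ldots, \alpha_g, \beta_1, \ldots, \beta_g)$ be a Heegaard diagram for $Y$ with oriented curves. A \emph{point} of $\Hd$ is an intersection point $e \in \alpha_i \cap \beta_j$, and $\eta(e) \in \{\pm 1\}$ denotes its sign. The matrix $K_{ij} = \alpha_i \cdot \beta_j$ satisfies $|\det K| = |A|$. A \emph{generator} is a set $\x = \{e_1, \ldots, e_g\}$ of points with $e_i \in \alpha_i \cap \beta_{\pi(i)}$ for some permutation $\pi$. Its sign is $\sgn(\pi) \prod_i \eta(e_i)$. The signs of the generators add up to $\det K$, so $\Hd$ is strong exactly when all generators have the same sign.

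\subsection{Labels of regions}

A \emph{region} is a component of the complement of the curves in $\Sigma$.

\begin{definition}\label{def:Classes}
The \emph{class} $b_j \in A$ of $\beta_j$ is represented by a loop in the $\beta$-handlebody that crosses the disk bounded by $\beta_j$ once, from right to left, and misses the other disks. The \emph{class} $a_i \in A$ of $\alpha_i$ is defined in the same way using the $\alpha$-handlebody, except that the loop crosses from left to right.
\end{definition}

The classes $a_i$ generate $A$, with relations given by the columns of $K$. Similarly, the classes $b_j$ generate $A$, with relations given by the rows.

Suppose a closed curve in $\Sigma$ crosses $\alpha_i$ and $\beta_j$ from right to left $l_i$ and $k_j$ times respectively, counted with signs. Then it represents both $\prod_j b_j^{k_j}$ and $\prod_i a_i^{-l_i}$. We may therefore give each region $R$ a \emph{label} $\ell(R) \in A$ so that crossing any curve from right to left multiplies the label by the class of that curve. We fix such a labeling.

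For $e \in \alpha_i \cap \beta_j$, let $R_{00}, R_{10}, R_{01}, R_{11}$ be the regions containing the four quadrants at $e$. The first index is $1$ on the left of $\alpha_i$, and the second is $1$ on the left of $\beta_j$. With $\ell_e = \ell(R_{00})$, their labels are
\[
\ell_e, \qquad \ell_e a_i, \qquad \ell_e b_j, \qquad \ell_e a_i b_j.
\]
For a function $D$ from the regions to $\Q$, set
\[
\square D(e) = \eta(e) \big( D(R_{00}) - D(R_{10}) - D(R_{01}) + D(R_{11}) \big).
\]

\begin{lemma}\label{lem:Constant}
If $\square D(e) = 0$ for every point $e$, then $D$ is constant.
\end{lemma}

\begin{proof}
The hypothesis says that the jump of $D$ across each attaching curve is constant along that curve. The boundary of the $2$-chain $D$ is thus a linear combination of the $2g$ curves. These are linearly independent in $H_1(\Sigma;\Q)$, since $Y$ is a rational homology sphere. Hence all the jumps vanish.
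\end{proof}

\subsection{The torsion formula}

Define a matrix over $\Z[A]$ by
\[
\td K_{ij} = \sum_{e \in \alpha_i \cap \beta_j} \eta(e) \ell_e,
\]
and let $C_{ij}$ be its signed cofactors. Let $\tau \in \Q[A]$ be any representative of the torsion of $Y$. By Lemma~\ref{lem:Cofactors}, there is an element $\pm t \in \pm A$ such that
\begin{equation}\label{eq:Cofactors}
C_{ij} \equiv \pm t (a_i - 1)(b_j - 1) \tau \qquad \text{for all } i, j,
\end{equation}
and $\chi(\det \td K) = 0$ for every nontrivial character $\chi$.

\begin{proposition}\label{prop:Generators}
Suppose that $\Hd$ is strong. There are a bijection $s \mapsto \x(s)$ from $A$ to the set of generators, and a sign $\kappa$, with the following properties.
\begin{enumerate}
\item\label{it:Product} The element $s^{-1} \prod_{e \in \x(s)} \ell_e$ is independent of $s$.
\item\label{it:Indicator} For $e \in \alpha_i \cap \beta_j$, the set $S_e = \{ s \in A \mid e \in \x(s) \}$ satisfies
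\[
S_e \equiv \kappa \, \eta(e) \, \ell_e (a_i - 1)(b_j - 1) \tau.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\ell(\x) = \prod_{e \in \x} \ell_e$. All generators have the same sign $\delta$, so $\det \td K = \delta \sum_{\x} \ell(\x)$. This is a constant function, and the sum has $|A|$ terms. Thus $\x \mapsto \ell(\x)$ is a bijection onto $A$. Define $\x(s)$ by $\ell(\x(s)) = ts$, with $t$ as in \eqref{eq:Cofactors}. The terms of $\det \td K$ involving $e$ add up to $\eta(e) \ell_e C_{ij}$, so $t S_e = \delta \eta(e) \ell_e C_{ij}$. Now apply \eqref{eq:Cofactors}.
\end{proof}

Part \eqref{it:Indicator} can be restated in terms of regions. For $s \in A$, put $D_s(R) = \tau(s\,\ell(R)^{-1})$. Then for all $s, s' \in A$ and every point $e$,
\begin{equation}\label{eq:Difference}
S_e(s) - S_e(s') = \kappa \, \square (D_s - D_{s'})(e).
\end{equation}

\begin{example}
In the standard genus one diagram of a lens space, the only cofactor is $1$, so $\pm(a_1-1)(b_1-1)\tau$ is a single group element plus a constant. Correspondingly, each point belongs to exactly one generator.
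\end{example}

\subsection{Curves with the same class}

\begin{proposition}\label{prop:Laminar}
Suppose that $\Hd$ is strong. Let $e \in \alpha_i \cap \beta_j$ and $f \in \alpha_k \cap \beta_l$, and assume that $a_k = a_i^{\pm 1}$ or $b_l = b_j^{\pm 1}$. Then one of $S_e$ and $A \sm S_e$ is disjoint from one of $S_f$ and $A \sm S_f$.
\end{proposition}

\begin{proof}
By symmetry, assume $a_k = a_i^{\delta}$ with $\delta = \pm 1$. If $i = k$ or $j = l$, then $S_e$ and $S_f$ are equal or disjoint, so assume otherwise. Let $P_e$, $P_f$, and $P_{ef}$ be the densities of $S_e$, $S_f$, and $S_e \cap S_f$ in $A$. We may assume that $P_e$ and $P_f$ lie strictly between $0$ and $1$.

Since all generators have the same sign, these densities are given by minors of $K$ divided by $\det K$. As in \cite{Kenyon}, Jacobi's identity for complementary minors gives
\[
P_e = \eta(e) K^{-1}_{ji}, \qquad P_f = \eta(f) K^{-1}_{lk}, \qquad P_{ef} = P_e P_f - \eta(e)\eta(f) K^{-1}_{jk} K^{-1}_{li}.
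\]
The relation $a_k = a_i^{\delta}$ says that the $k$th standard basis vector minus $\delta$ times the $i$th lies in $K\Z^g$. Hence the $k$th column of $K^{-1}$ is congruent modulo $\Z^g$ to $\delta$ times the $i$th column. It follows that
\[
P_{ef} - P_e P_f = -\lambda \mu, \qquad \text{with } \lambda - P_e \in \Z \text{ and } \mu - P_f \in \Z.
\]
This statement remains true if we replace $S_e$ by its complement and $\lambda$ by $-\lambda$, and similarly for $S_f$ and $\mu$. After such replacements we may assume that $\lambda$ and $\mu$ are positive. Then $\lambda \geq P_e$ and $\mu \geq P_f$, so $P_{ef} \leq 0$.
\end{proof}

Propositions~\ref{prop:Generators} and \ref{prop:Laminar} together prove Theorem~\ref{thm:IntroGenerators}.

\section{The torsion of a prism manifold}\label{sec:Torsion}

\subsection{Homology}

Let $M$ be the orientable twisted $I$-bundle over the Klein bottle, so that
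\[
\pi_1(M) = \langle z, h \mid z h z^{-1} h \rangle.
\]
The peripheral subgroup is generated by $z^2$ and $h$, and $M$ is Seifert fibered over a disk with two exceptional fibers of order two and regular fiber $z^2$. The manifold $P(m,n)$ is the Dehn filling of $M$ along the slope $z^{2m} h^{-n}$. Let $y$ be the core of the filling, oriented so that $h = y^m$ and $z^2 = y^n$. Then
\[
A = H_1(P(m,n)) = \langle y, z \mid yz = zy, \ y^{2m} = 1, \ z^2 = y^n \rangle,
\]
and $h$ has order two in $A$.

\begin{definition}
Let $A_0$ be the subgroup generated by $y$, which is cyclic of order $2m$, and let $A_1 = zA_0$. Elements of $A_0$ are \emph{even} and elements of $A_1$ are \emph{odd}. Let $w \colon A \to \{\pm 1\}$ be the character with kernel $A_0$. For $k \geq 0$, write $[k] = 1 + y + \cdots + y^{k-1}$.
\end{definition}

We picture $A_0$ and $A_1$ as circles with $2m$ points each, on which $y$ acts by one step and $h$ acts antipodally. For $0 \leq k \leq 2m$, the element $s[k]$ is the arc of length $k$ starting at $s$. The value of $(1-y)F$ at $s$ is the jump of $F$ on arriving at $s$.

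\subsection{Torsion}

\begin{proposition}\label{prop:Torsion}
For $m \geq 2$, the torsion of $P(m,n)$ has a representative $\tau$ such that
\begin{align}
(1-h) \tau &= \tfrac12 (1-h)[m], \label{eq:OddPart} \\
(1+h)(1-y)(z-1) \tau &\equiv -(1+h)(z+1), \label{eq:EvenPart} \\
4\, w(\tau) &= n. \label{eq:AtW}
\end{align}
\end{proposition}

\begin{proof}
The manifold $M$ collapses to the Klein bottle. The Fox derivatives of $zhz^{-1}h$ with respect to $z$ and $h$ map to $1-h$ and $z+h$ in $\Z[A]$.

Let $\chi$ be a character with $\chi(y) \neq 1$. If $\chi(h) = -1$, then $M$ has torsion $1$ at $\chi$, by \eqref{eq:TwoComplex}. If $\chi(h) = 1$, then $\chi(y)$ has order dividing $m$, so $\chi(z)^2 = \chi(y)^n \neq 1$. In this case $M$ has torsion $(\chi(z)+1)/(\chi(z)-1)$. Apply the filling formula \eqref{eq:Filling} and multiply by $h$. We obtain a representative $\tau$ with
\begin{equation}\label{eq:Values}
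\chi(\tau) =
\begin{cases}
\dfrac{1}{1 - \chi(y)} & \text{if } \chi(h) = -1, \\[3mm]
\dfrac{\chi(z)+1}{(\chi(z)-1)(\chi(y)-1)} & \text{if } \chi(h) = 1 \text{ and } \chi(y) \neq 1.
\end{cases}
\end{equation}
The only nontrivial character with $\chi(y) = 1$ is $w$, and both sides of \eqref{eq:OddPart} and \eqref{eq:EvenPart} vanish at $w$. These two formulas now follow by evaluating at each character.

It remains to find $w(\tau)$. For any Heegaard diagram, the cofactors $C_{ij}$ generate the first elementary ideal of the fundamental group, which is independent of the presentation \cite{Fox}. By \eqref{eq:Cofactors}, its image under $w$ is generated by $4w(\tau)$. For the presentation $\langle z, h \mid zhz^{-1}h, \ z^{2m}h^{-n} \rangle$, the entries of the Fox matrix map under $w$ to $0, 0, 0, -n$. Thus $4w(\tau) = \pm n$.

To fix the sign, consider $F = (z-1)(hz-1)\tau$. The augmentation ideal of $\Z[A]$ is generated by the elements $a_i - 1$, and also by the elements $b_j - 1$. So \eqref{eq:Cofactors} shows that any two values of $F$ differ by an integer. By \eqref{eq:Values}, we have $\chi(F) = \chi([n])$ whenever $\chi(y) \neq 1$. If $4w(\tau) = -n$, then
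\[
F \equiv [n] - \frac{n}{2m} \sum_{s \in A} w(s) s.
\]
The values of $F$ on $A_0$ and on $A_1$ would then differ by $n/m$ modulo $\Z$. This is impossible, since $m \geq 2$ is coprime to $n$.
\end{proof}

\begin{remark}\label{rem:Support}
By \eqref{eq:OddPart}, the function $(1-h)\tau$ takes the values $\pm\frac12$ on $A_0$ and vanishes on $A_1$.
\end{remark}

\section{Strong diagrams for prism manifolds}\label{sec:Prism}

In Sections~\ref{sec:Rings}--\ref{sec:Common} we assume that $n > m \geq 2$ and that $\Hd$ is a strong diagram for $P(m,n)$, and we work toward a contradiction. We apply Proposition~\ref{prop:Generators} with the representative $\tau$ of Proposition~\ref{prop:Torsion}.

\subsection{Rings}\label{sec:Rings}

Call a region even or odd according to its label. Call a point \emph{odd} if both curves through it have odd class.

\begin{definition}
Set $\rho = \frac{\kappa}{4} \, \square(w \circ \ell)$. Thus $\rho(e) = \kappa \eta(e) w(\ell_e)$ if $e$ is odd, and $\rho(e) = 0$ otherwise. An odd point is a \emph{plus point} or a \emph{minus point} according to the sign of $\rho(e)$.
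\end{definition}

Proposition~\ref{prop:Generators} and \eqref{eq:AtW} give, for every point $e$,
\begin{equation}\label{eq:Bias}
|S_e \cap A_0| - |S_e \cap A_1| = w(S_e) = n \rho(e).
\end{equation}

\begin{lemma}\label{lem:Rings}
Odd points exist. A curve containing an odd point contains exactly one plus point and exactly one minus point.
\end{lemma}

\begin{proof}
The classes $a_i$ generate $A$, so $w \circ \ell$ is not constant. By Lemma~\ref{lem:Constant}, $\rho$ is not identically zero.

As $e$ ranges over the points of one curve, the sets $S_e$ partition $A$. Summing \eqref{eq:Bias} shows that the curve has equally many plus and minus points. For a plus point $e$, the set $S_e$ contains at least $n$ of the $2m$ even elements. Since $n > m$, there is at most one plus point on the curve.
\end{proof}

\begin{definition}
Form the graph whose edges are the odd points and whose vertices are the curves containing them. By Lemma~\ref{lem:Rings}, each component is a cycle along which plus and minus points alternate. We call these components \emph{rings}. A ring may have length two.
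\end{definition}

\begin{proposition}\label{prop:NoDoubling}
Let $\Rg$ be a ring and let $s \in A_0$. The generators $\x(s)$ and $\x(hs)$ cannot both contain all the plus points of $\Rg$.
\end{proposition}

\begin{proof}
Suppose they do. In each of them, replace the plus points of $\Rg$ by the minus points of $\Rg$. By Proposition~\ref{prop:Generators}\eqref{it:Product}, the resulting generators are $\x(s')$ and $\x(hs')$, where
\[
s' = s \prod_{e \in \Rg} \ell_e^{-\rho(e)}.
\]
Let $2r$ be the length of $\Rg$. The permutations underlying $\x(s)$ and $\x(s')$ differ by an $r$-cycle, and the two generators have the same sign. Hence $\prod_{e \in \Rg} \eta(e) = (-1)^{r-1}$. Since $w(\ell_e) = \kappa \eta(e) \rho(e)$ on $\Rg$, we get
\[
w(s') = \prod_{e \in \Rg} \eta(e) \rho(e) = (-1)^{r-1} (-1)^r = -1.
\]
So $s'$ is odd.

Put $F = D_s - D_{hs}$ and $F' = D_{s'} - D_{hs'}$. By Remark~\ref{rem:Support}, $F$ takes values $\pm\frac12$ on even regions and vanishes on odd regions, while $F'$ vanishes on even regions. We made the same replacement in both generators, so
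\[
S_e(s) - S_e(hs) = S_e(s') - S_e(hs')
\]
for every point $e$. By \eqref{eq:Difference} and Lemma~\ref{lem:Constant}, the function $F - F'$ is constant. Therefore $F$ is constant on the even regions, and
\[
F = \pm \tfrac14 (1 + w \circ \ell).
\]
Now \eqref{eq:Difference} gives $S_e(s) - S_e(hs) = \pm \rho(e)$ for every $e$. At a plus point of $\Rg$, the left side is zero and the right side is not.
\end{proof}

We will contradict Proposition~\ref{prop:NoDoubling} by showing that more than half of the generators indexed by $A_0$ contain all the plus points of a given ring.

\subsection{The set associated to an odd point}\label{sec:Shape}

For an odd point $e$, define $T_e = S_e$ if $e$ is a plus point and $T_e = A \sm S_e$ if $e$ is a minus point. Two of the four labels at $e$ are even; call them $p_1$ and $p_2$. Call the odd ones $q_1$ and $q_2$. By Proposition~\ref{prop:Generators}, the set $T = T_e$ satisfies
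\begin{equation}\label{eq:T}
T \equiv (p_1 + p_2 - q_1 - q_2) \tau, \qquad p_1, p_2 \in A_0, \quad q_1, q_2 \in A_1, \quad p_1 p_2 = q_1 q_2.
\end{equation}
For any subset $T$ satisfying \eqref{eq:T}, write $T^0 = T \cap A_0$ and $T^1 = T \cap A_1$. Evaluating at $w$ gives $|T^0| - |T^1| = n$.

\begin{lemma}\label{lem:Pairs}
Suppose that $T \subset A$ satisfies \eqref{eq:T}. Then $T$ contains at least one element of each pair $\{s, hs\} \subset A_0$, and at most one element of each pair $\{s, hs\} \subset A_1$.
\end{lemma}

\begin{proof}
Let $\nu_0 = (1+h)T^0$ and $\nu_1 = (1+h)T^1$. Consider the functions
\[
d = \nu_0 - z\nu_1, \qquad d' = \nu_0 - z^{-1}\nu_1
\]
on $A_0$. They are integer valued, are bounded above by $2$, and have mean $n/m > 1$. Multiplying \eqref{eq:EvenPart} by $p_1 + p_2 - q_1 - q_2$ and separating even and odd parts gives
\begin{align}
(1-y) d &= (1+h)(p_1 + p_2 - zq_1 - zq_2), \label{eq:Jumps} \\
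(1-y) d' &= (1+h)(z^{-1}q_1 + z^{-1}q_2 - p_1 - p_2). \nonumber
\end{align}
Both functions are $h$-invariant, so we regard them as functions on the circle $A_0/\langle h \rangle$ with $m$ points. There $d$ jumps up by one at each of $p_1$ and $p_2$, and down by one at each of $zq_1$ and $zq_2$. Moreover,
\begin{equation}\label{eq:Reflection}
d'(s) = d(p_1 p_2 y^{-1} s^{-1}),
\end{equation}
because the two sides have the same jumps and the same mean.

Suppose that $\nu_0(s) = 0$ for some $s$. Then $d(s) \leq 0$ and $d'(s) \leq 0$. The function $d$ also attains the value $2$, and it has only two upward and two downward unit jumps. So the circle is divided into four consecutive arcs on which $d$ equals $0, 1, 2, 1$, where the second and fourth may be empty. After possibly exchanging $p_1$ and $p_2$, the arc $I_0$ on which $d = 0$ ends at $p_1 y^{-1}$, and the arc $I_2$ on which $d = 2$ starts at $p_2$. Since the mean of $d$ exceeds $1$, we have $|I_2| > |I_0|$.

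By \eqref{eq:Reflection}, the set where $d' \leq 0$ is the arc of length $|I_0|$ starting at $p_2$. This arc lies in $I_2$, which contradicts $d(s) \leq 0$. Thus $\nu_0 \geq 1$ on $A_0$, proving the first claim.

The set $z(A \sm T)$ also satisfies \eqref{eq:T}, with even elements $zq_1, zq_2$ and odd elements $zp_1, zp_2$. The first claim for this set is the second claim for $T$.
\end{proof}

\begin{proposition}\label{prop:Shape}
Let $e$ be an odd point. There are an integer $k = k(e)$ with $0 \leq k \leq 2m - n$ and an element $u \in \{z, hz\}$ such that:
\begin{enumerate}
\item $|T_e \cap A_0| = n + k$ and $|T_e \cap A_1| = k$;
\item one of the curves through $e$ has class $u^{\pm 1}$, and the other has class $(huy^k)^{\pm 1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $T = T_e$. Order the labels so that $p_2 = hp_1 y^{l}$ with $m \leq l \leq 2m$, and $q_1 = hq_2 y^k$ with $0 \leq k \leq m$. By \eqref{eq:OddPart} and \eqref{eq:T},
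\[
(1-h)T^0 = \tfrac12 (1-h)[m](p_1 + p_2), \qquad (1-h)T^1 = -\tfrac12 (1-h)[m](q_1 + q_2).
\]
Comparing jumps and means, we can rewrite these equations as
\[
(1-h)T^0 = (1-h)\, p_1 [l], \qquad (1-h)T^1 = (1-h)\, hq_2 [k].
\]
A subset of $A_0$ that meets every antipodal pair is determined by its product with $1-h$, since its complement is the set where this product equals $-1$. Similarly, a subset of $A_1$ containing no antipodal pair is determined by its product with $1-h$. So Lemma~\ref{lem:Pairs} implies that
\[
T^0 = p_1[l], \qquad T^1 = hq_2[k].
\]
It follows that $l = n + k$, and hence $k \leq 2m - n$.

We now have $(1-y)T^0 = p_1 - hp_2$ and $(1-y)T^1 = hq_2 - q_1$. Substituting into \eqref{eq:Jumps} yields
\[
(1+h)(p_1 - p_2 + zq_1 - zq_2) = (1+h)(p_1 + p_2 - zq_1 - zq_2),
\]
that is, $(1+h)(zq_1 - p_2) = 0$. Therefore $u = p_2 q_1^{-1}$ belongs to $\{z, hz\}$. Up to inversion, the classes of the two curves through $e$ are $q_2 p_1^{-1} = u$ and $q_1 p_1^{-1} = huy^k$.
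\end{proof}

\subsection{A common subset}\label{sec:Common}

By Lemma~\ref{lem:Rings} and Proposition~\ref{prop:Shape}, we have $0 \leq 2m - n < m$. In particular $n \not\equiv m \pmod{2m}$, so the sets $\{z^{\pm 1}\}$ and $\{(hz)^{\pm 1}\}$ are disjoint.

\begin{definition}
A curve in a ring is \emph{straight} if its class is $z^{\pm 1}$ or $(hz)^{\pm 1}$, and \emph{bent} otherwise.
\end{definition}

By Proposition~\ref{prop:Shape}, every odd point lies on at least one straight curve.

\begin{lemma}\label{lem:Straight}
Let $\Rg$ be a ring.
\begin{enumerate}
\item\label{it:BothStraight} Both curves through a point $e \in \Rg$ are straight if and only if $k(e) \in \{0, 2m-n\}$.
\item\label{it:SameClass} Any two straight $\alpha$-curves of $\Rg$ have equal or inverse classes, and the same holds for the straight $\beta$-curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ and $k$ be as in Proposition~\ref{prop:Shape}, and recall that $u^2 = y^n$. The element $huy^k$ equals $u$, $u^{-1}$, $hu$, or $(hu)^{-1}$ according as $k$ is congruent modulo $2m$ to $m$, $m-n$, $0$, or $-n$. The first two cases cannot occur, since $0 \leq k \leq 2m-n < m$. This proves \eqref{it:BothStraight}. It also shows that if both curves through $e$ are straight, their classes are $u^{\pm 1}$ and $(hu)^{\pm 1}$.

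For each $e \in \Rg$, there is therefore a unique $v(e) \in \{z, hz\}$ with the following property: the $\alpha$-curve through $e$ has class $v(e)^{\pm 1}$ if it is straight, and the $\beta$-curve through $e$ has class $(hv(e))^{\pm 1}$ if it is straight. To prove \eqref{it:SameClass}, it suffices to show that $v(e) = v(e')$ when $e$ and $e'$ lie on a common curve. This is clear if the common curve is straight.

Suppose that it is bent and that $v(e) \neq v(e')$. If $u$ and $k$ belong to $e$ in Proposition~\ref{prop:Shape}, then $hu$ and some $k'$ belong to $e'$. Comparing the two expressions for the class of the bent curve gives $huy^k = (uy^{k'})^{\pm 1}$. With the plus sign we get $k - k' \equiv m \pmod{2m}$, which is impossible because $0 \leq k, k' < m$. With the minus sign we get $m + n + k + k' \equiv 0 \pmod{2m}$. This is also impossible, because
\[
2m < m + n + k + k' \leq 5m - n < 4m. \qedhere
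\]
\end{proof}

\begin{proposition}\label{prop:Common}
Every ring $\Rg$ has a point $e_0$ such that $T_{e_0} \subset T_f$ for all $f \in \Rg$.
\end{proposition}

\begin{proof}
Let $e, f \in \Rg$. The sets $T_e$ and $T_f$ intersect, since each contains more than half of $A_0$. Their complements also intersect, since each contains more than half of $A_1$. If $e$ and $f$ both lie on straight $\alpha$-curves, then Lemma~\ref{lem:Straight}\eqref{it:SameClass} and Proposition~\ref{prop:Laminar} imply that one of $T_e$ and $T_f$ contains the other. The same holds if both lie on straight $\beta$-curves.

If all the $\alpha$-curves of $\Rg$ are straight, or all its $\beta$-curves are, then the sets $T_f$ form a chain under inclusion, and we choose the smallest.

Otherwise $\Rg$ has a bent $\alpha$-curve and a bent $\beta$-curve. The neighbors in $\Rg$ of a bent curve are straight, so $\Rg$ has both straight and bent $\beta$-curves. Traverse $\Rg$ in the direction that enters each $\alpha$-curve through its plus point. At some stage we pass from a straight $\beta$-curve through a plus point $e_0$ to an $\alpha$-curve, and then through a minus point $e_1$ to a bent $\beta$-curve. This $\alpha$-curve is straight, being next to a bent curve. By Lemma~\ref{lem:Straight}\eqref{it:BothStraight},
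\[
k(e_0) \in \{0, 2m-n\}, \qquad 0 < k(e_1) < 2m - n.
\]
The points $e_0$ and $e_1$ lie on a common curve, so $S_{e_0}$ and $S_{e_1}$ are disjoint. In other words, $T_{e_0} \subset T_{e_1}$. Since $|T_e| = n + 2k(e)$ for every odd point $e$, we conclude that $k(e_0) = 0$. Thus $T_{e_0}$ has the smallest possible size.

Finally, $e_0$ lies on both a straight $\alpha$-curve and a straight $\beta$-curve, and every $f \in \Rg$ lies on a straight curve. By the first paragraph, $T_{e_0}$ and $T_f$ are nested, so $T_{e_0} \subset T_f$.
\end{proof}

\begin{corollary}\label{cor:NotStrong}
If $n > m \geq 2$, then $P(m,n)$ has no strong Heegaard diagram.
\end{corollary}

\begin{proof}
Given a strong diagram, choose a ring $\Rg$ by Lemma~\ref{lem:Rings} and a point $e_0$ as in Proposition~\ref{prop:Common}. The set $T_{e_0}$ contains at least $n > m$ even elements, so it contains a pair $\{s, hs\} \subset A_0$. For each plus point $f \in \Rg$, we have $\{s, hs\} \subset T_f = S_f$. Thus $\x(s)$ and $\x(hs)$ both contain all the plus points of $\Rg$, contrary to Proposition~\ref{prop:NoDoubling}.
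\end{proof}

\subsection{Branched double covers}\label{sec:Consequences}

Write $L(r_1, r_2, r_3)$ for the Montesinos link formed by summing rational tangles with fractions $r_i = \mu_i/\lambda_i$ in lowest terms, where $\lambda_i > 0$. Its branched double cover is the Seifert fibered space over $S^2$ with invariants $r_1, r_2, r_3$ \cite{Montesinos}, and its determinant is $\lambda_1 \lambda_2 \lambda_3 |r_1 + r_2 + r_3|$. If the $r_i$ are all positive, its standard diagram is alternating. In this notation, $P(m,n)$ is the branched double cover of
\[
L_{m,n} = L\Big( \frac12, \ \frac12, \ \frac{m-n}{n} \Big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:IntroPrism}]
If $m > n$, then $L_{m,n}$ is alternating, so \eqref{it:Ineq} implies \eqref{it:Alt}. A link with nonzero determinant is non-split, so \eqref{it:Alt} implies \eqref{it:Strong} by \cite[Corollary 3.5]{Greene}.

Now suppose that \eqref{it:Ineq} fails. Since $m$ and $n$ are coprime and $n \geq 2$, we have $n > m$. If $m \geq 2$, then \eqref{it:Strong} fails by Corollary~\ref{cor:NotStrong}. If $m = 1$, we use \cite[Theorem 1.5]{GL}, which states that a strong L-space with $|H_1| \leq 8$ is a connected sum of lens spaces. The manifold $P(1,n)$ is not such a sum, because its fundamental group is finite and not cyclic.
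\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IntroSpherical}]
Lens spaces are branched double covers of two-bridge links, which are alternating, and prism manifolds are covered by Theorem~\ref{thm:IntroPrism}. Every other spherical manifold is Seifert fibered over $S^2$ with exceptional fibers of orders $2, 3, c$ for some $c \in \{3,4,5\}$ \cite{Orlik}. With a suitable orientation, it is the branched double cover of $L(b - r_1, -r_2, -r_3)$, where $b \in \Z$, the fractions $r_i \in (0,1)$ have denominators $2, 3, c$, and $b > r_1 + r_2 + r_3$. Since $\frac12 + \frac13 + \frac1c > 1$, we have $b \geq 2$.

If $b \geq 3$, the manifold is also the branched double cover of the alternating link $L(b - 2 - r_1, 1 - r_2, 1 - r_3)$. There are fifteen manifolds with $b = 2$, whose first homology groups have the following orders:
\[
\begin{array}{c|l}
c & |H_1| \\ \hline
3 & 3, \ 9, \ 15 \\
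4 & 2, \ 10, \ 14, \ 22 \\
5 & 1, \ 7, \ 11, \ 13, \ 17, \ 19, \ 23, \ 29
\end{array}
\]
The four with $|H_1| \leq 8$ are not strong L-spaces, by \cite[Theorem 1.5]{GL}, and so they are not branched double covers of alternating links either. The other eleven are the possible exceptions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IntroQA}]
Recall from \cite{OSzDouble} that non-split alternating links are quasi-alternating. Moreover, a link is quasi-alternating if the two resolutions of some crossing are quasi-alternating and their determinants add up to its own.

The two resolutions of a crossing in the first tangle of $L_{m,n}$ replace the fraction $\frac12$ by $0$ and by $1$. The results are two-bridge links with determinants $2m - n > 0$ and $2m + n$. They are non-split and alternating, and $\det L_{m,n} = 4m$. So $L_{m,n}$ is quasi-alternating. Its branched double cover is not a strong L-space, by Theorem~\ref{thm:IntroPrism}.
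\end{proof}

\appendix
\section{Background on torsion}\label{app:Torsion}

We recall the standard facts used above and fix conventions. Proofs and further details can be found in Turaev's books \cite{TuraevIntro, Turaev3}.

\subsection{Reidemeister torsion}

Let $X$ be a finite connected CW complex with a homomorphism $H_1(X) \to A$ to a finite abelian group. Order and orient the cells, and lift them to the corresponding cover. For a character $\chi$ of $A$, let $\tau^{\chi}(X) \in \mathbb{C}$ be the torsion of the resulting based chain complex twisted by $\chi$ if this complex is acyclic, and zero otherwise. We use the convention that a circle with class $t$ has torsion $(\chi(t) - 1)^{-1}$.

Changing the choices, or changing $X$ by a homeomorphism or a simple homotopy equivalence, multiplies $\tau^{\chi}(X)$ by $\pm \chi(t)$, where $\pm t \in \pm A$ does not depend on $\chi$. For a rational homology sphere $Y$ and $A = H_1(Y)$, there is a unique $\tau \in \Q[A]$ whose coefficients sum to zero and which satisfies $\chi(\tau) = \tau^{\chi}(Y)$ for all nontrivial $\chi$. This is the \emph{torsion} of $Y$. It is well defined up to multiplication by $\pm A$.

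We need two formulas. If $X$ is the $2$-complex of a presentation $\langle s, t \mid r \rangle$, then
\begin{equation}\label{eq:TwoComplex}
\tau^{\chi}(X) = \frac{\chi(\partial r/\partial t)}{\chi(s) - 1} \quad \text{if } \chi(s) \neq 1, \qquad
\tau^{\chi}(X) = -\frac{\chi(\partial r/\partial s)}{\chi(t) - 1} \quad \text{if } \chi(t) \neq 1.
\end{equation}
If $Y$ is a Dehn filling of $M$ with core $y$, then multiplicativity of torsion gives
\begin{equation}\label{eq:Filling}
\tau^{\chi}(Y) = \pm \chi(t) \, \frac{\tau^{\chi}(M)}{\chi(y) - 1} \qquad \text{whenever } \chi(y) \neq 1,
\end{equation}
again with $\pm t$ independent of $\chi$.

\subsection{Torsion from a Heegaard diagram}

The following formula is well known; see \cite[Chapter II]{Turaev3}. We include the argument in order to match it with our labels.

\begin{lemma}\label{lem:Cofactors}
In the notation of Section~\ref{sec:Generators}, we have $\chi(\det \td K) = 0$ for every nontrivial character $\chi$. Moreover, some representative $\tau$ of the torsion of $Y$ satisfies $C_{ij} \equiv (a_i - 1)(b_j - 1)\tau$ for all $i$ and $j$.
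\end{lemma}

\begin{proof}
The diagram gives a handle decomposition of $Y$ with a $0$-handle, a $1$-handle for each $\beta_j$, a $2$-handle for each $\alpha_i$, and a $3$-handle. In the maximal abelian cover, a lift of a region $R$ lies between a translate $tB_0$ of a fixed lift of the $0$-handle and a translate $t'B_3$ of a fixed lift of the $3$-handle. We may choose $B_0$ and $B_3$ so that $t(t')^{-1} = \ell(R)$ for every $R$.

Lift the $1$-handles so that the right side of $\beta_j$ faces $B_0$, and lift the $2$-handles so that the right side of $\alpha_i$ faces $B_3$. Up to overall signs, the chain complex is then
\[
\Z[A] \xrightarrow{\ (a_i - 1)_i \ } \Z[A]^g \xrightarrow{\ \td K \ } \Z[A]^g \xrightarrow{\ (b_j - 1)_j \ } \Z[A].
\]
In particular, $\td K$ is the abelianized Fox matrix of the associated presentation of $\pi_1(Y)$, with its rows multiplied by elements of $A$.

Let $\chi$ be nontrivial. The vectors $(\chi(a_i) - 1)_i$ and $(\chi(b_j) - 1)_j$ are nonzero, and they annihilate $\chi(\td K)$ on the left and on the right respectively. So $\chi(\det \td K) = 0$.

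If $\chi(\td K)$ has rank less than $g - 1$, then all its cofactors vanish, and so does $\tau^{\chi}(Y)$. Otherwise the twisted complex is acyclic, and
\[
\chi(C_{ij}) = c \, (\chi(a_i) - 1)(\chi(b_j) - 1)
\]
for a scalar $c$ independent of $i$ and $j$. Computing the torsion from a nonzero cofactor shows that $c = \pm \tau^{\chi}(Y)$, with a sign that does not depend on $\chi$.
\end{proof}

\begin{thebibliography}{OSz04b}

\bibitem[Fox54]{Fox}
R.~H. Fox, \emph{Free differential calculus. II. The isomorphism problem of groups}, Ann. of Math. (2) \textbf{59} (1954), 196--210.

\bibitem[GL16]{GL}
J.~E. Greene and A.~S. Levine, \emph{Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 3167--3208. arXiv:1411.6329.

\bibitem[Gre13]{Greene}
J.~E. Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. \textbf{6} (2013), 525--567.

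\bibitem[GW13]{GW}
J.~E. Greene and L.~Watson, \emph{Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, Bull. Lond. Math. Soc. \textbf{45} (2013), 962--972.

\bibitem[Ken97]{Kenyon}
R.~Kenyon, \emph{Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 591--618.

\bibitem[LL12]{LL}
A.~S. Levine and S.~Lewallen, \emph{Strong L-spaces and left-orderability}, Math. Res. Lett. \textbf{19} (2012), 1237--1244.

\bibitem[Mon73]{Montesinos}
J.~M. Montesinos, \emph{Variedades de Seifert que son recubridores c\'iclicos ramificados de dos hojas}, Bol. Soc. Mat. Mexicana (2) \textbf{18} (1973), 1--32.

\bibitem[Orl72]{Orlik}
P.~Orlik, \emph{Seifert manifolds}, Lecture Notes in Mathematics, vol.~291, Springer, 1972.

\bibitem[OSz04a]{OSzDisks}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

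\bibitem[OSz04b]{OSzProps}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem[OSz05]{OSzDouble}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[RR17]{RR}
J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\bibitem[Tur01]{TuraevIntro}
V.~Turaev, \emph{Introduction to combinatorial torsions}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 2001.

\bibitem[Tur02]{Turaev3}
V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics, vol.~208, Birkh\"auser, 2002.

\bibitem[Usu12]{Usui}
T.~Usui, \emph{Heegaard Floer homology, L-spaces and smoothing order on links II}, arXiv:1202.3333.

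\end{thebibliography}

\end{document}
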